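# A tensor product formula for all valuative invariants of matroids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diao, Hetyei and Hinson computed the Tutte polynomial of a signed tensor product by a substitution. We prove a substitution rule for the coloured version of Derksen's $\mathcal G$-invariant, which determines every valuative matroid invariant. The rule holds for multimatroids and contains the known signed, coloured and multimatroid formulas. We deduce that the Diao–Hetyei–Hinson formula holds in the universal Bollobás–Riordan ring. For matroids we prove converses showing that the data used by the rule are necessary. We also show that $\mathcal G$ is the coarsest invariant that is compatible with tensor products and determines the Ehrhart polynomial.

## 1. Introduction

### Known results

Let $M$ be a matroid coloured by a finite set $\Lambda$. Let $(N,e)$ be a *pointed matroid*: $e$ is neither a loop nor a coloop, and the other elements are coloured. The tensor product $M\otimes_\lambda N$ replaces every element of colour $\lambda$ by a copy of $N\setminus e$, by a 2-sum along $e$. With one colour we write $M\otimes N$.

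Given a linear order on $M$, its coloured Tutte polynomial
$$T(M)\in R=\mathbb Z[x_\lambda,y_\lambda,A_\lambda,B_\lambda:\lambda\in\Lambda]$$
is a sum over bases. An element of colour $\lambda$ contributes a factor $x_\lambda$ or $A_\lambda$ if it is internally active or inactive, and $y_\lambda$ or $B_\lambda$ if it is externally active or inactive. Put
$$P_{\lambda\mu}=A_\lambda B_\mu-A_\mu B_\lambda,\quad X_{\lambda\mu}=x_\lambda B_\mu-x_\mu B_\lambda,\quad Y_{\lambda\mu}=A_\lambda y_\mu-A_\mu y_\lambda .$$
With indices ranging over all colours, define the ideals
$$J=(x_\lambda,y_\lambda),\qquad I_1=(X_{\lambda\mu}-P_{\lambda\mu},\,Y_{\lambda\mu}-P_{\lambda\mu}),$$
$$I_0=(X_{\lambda\mu}-Y_{\lambda\mu})+J\cdot(Y_{\lambda\mu}-P_{\lambda\mu}).$$
Bollobás and Riordan [BR] proved that $I_0$ is the smallest ideal modulo which $T$ is independent of the order.

Extending Brylawski's formula [Br], Diao, Hetyei and Hinson proved
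$$T(M\otimes_\lambda N)\equiv\sigma(T(M))\pmod{I_1},\tag{1}$$
first for two colours [DHH1, Theorem 5.2] and then for any number [DHH2]. Here $\sigma$ fixes the variables of the other colours and sends
$$x_\lambda\mapsto T(N\setminus e),\quad y_\lambda\mapsto T(N/e),\quad A_\lambda\mapsto T_L,\quad B_\lambda\mapsto T_C.$$
The polynomial $T_L$ is computed like $T(N\setminus e)$, except that elements on the fundamental circuit of $e$ count as inactive. The polynomial $T_C$ is computed like $T(N/e)$, except that external elements whose fundamental circuit in $N$ contains $e$ count as inactive. The formula is still used modulo $I_1$ in [DH2]. Related formulas for parallel connections are due to Traldi [Tr].

Moffatt, Noble and Thompson [MNT] extended Brylawski's formula to the weighted transition polynomial of tight multimatroids. There are also formulas for relative Tutte polynomials [DH1], and for the Bollobás–Riordan and Krushkal polynomials of embedded graphs [MT].

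A matroid invariant is *valuative* if it depends linearly on the indicator function of the base polytope $P(M)$. Examples are the Tutte, Ehrhart and Kazhdan–Lusztig polynomials and the Hilbert series of the Chow ring; see [FS]. Derksen's invariant $\mathcal G$ [De] is valuative, and its coefficients span all rational-valued valuative invariants [DF, Theorem 1.1]. It is strictly stronger than the Tutte polynomial. Bonin and Kung [BK] describe its behaviour under duality, truncation, direct sums, free products and $q$-cones. I know of no earlier formula for $\mathcal G$ of a tensor product.

### What is new

* **Theorem 1** is an explicit substitution rule for $\mathcal G$ of coloured multimatroids. Its polynomial form has one level for each $k\ge1$. Level 1 gives the formula of [MNT], level 2 gives (1), and all levels together give every valuative invariant of a matroid tensor product.
* **Theorem 2** replaces $I_1$ in (1) by the optimal ideal $I_0$.
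* **Theorems 3 and 4** are converses, showing that the data in the rule cannot be reduced.
* **Corollary 5** is a hardness result for Ehrhart polynomials, in the style of Jaeger, Vertigan and Welsh [JVW].

The formulas of [DH1] and [MT] concern graphs with additional structure, and I do not claim to recover them.

## 2. Definitions and statements

### Multimatroids and their products

Partition a finite set into nonempty *classes*. A *subtransversal* meets each class at most once, and a *transversal* meets each class exactly once. A *multimatroid* [Bo] is given by a function $r$ on subtransversals satisfying the two axioms below. We write $S+u$ for $S\cup\{u\}$ and say that $S$ *spans* $u$ if $r(S+u)=r(S)$.

* **(R1)** On the subsets of any transversal, $r$ is a matroid rank function.
* **(R2)** A subtransversal spans at most one element of each class disjoint from it.

Matroids are the multimatroids whose classes are singletons. The nullity of $S$ is $n(S)=|S|-r(S)$.

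A *gadget* is a multimatroid $N$ with a distinguished class $\omega$ such that:

* the empty set spans no element of $\omega$;
* every transversal of the other classes spans an element of $\omega$.

Write $N^\circ$ for the restriction to the other classes. Its elements are coloured. Pointed matroids are gadgets, as are the tight multimatroids with a non-singular class used in [MNT].

Let $Z$ be a coloured multimatroid. For each class $\omega$ of $Z$, take a gadget $N_\omega$ with distinguished class $\omega$, the ground sets being otherwise disjoint. The *product* $Z[N]$ has the classes and colours of all the $N_\omega^\circ$.

For a subtransversal $S$ of the product, let $S_\omega$ be its part in $N_\omega^\circ$. Let $\widehat S$ consist of the elements $z\in\omega$ spanned by $S_\omega$, over all $\omega$. By (R2), $\widehat S$ is a subtransversal of $Z$. Define
$$n(S)=n_Z(\widehat S)+\sum_\omega n_{N_\omega}(S_\omega).\tag{2}$$
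Lemma 6 shows that this defines a multimatroid. For matroids, (2) is the usual formula for iterated 2-sums. In the setting of [MNT], it agrees on transversals with their iterated two-sum rank formula, so $Z[N]$ is their star product.

To leave a class $\omega$ unchanged, use the *trivial gadget*. It consists of $\omega$ and a copy of $\omega$, and its only dependent subtransversals consist of an element and its copy. Thus $M\otimes_\lambda N$ is a product in this sense.

### Words

Write $c(u)$ for the colour of $u$. An *ordering* of $Z$ is a list $(u_1,\dots,u_m)$ of the elements of a transversal. Its *word* has $i$th letter $b_{c(u_i)}$ if $\{u_1,\dots,u_{i-1}\}$ spans $u_i$, and $a_{c(u_i)}$ otherwise. Let $\mathcal G(Z)$ be the formal sum of the words of all orderings. For uncoloured matroids this is Derksen's invariant.

Let $N$ be a gadget. The *pivot* of an ordering of $N^\circ$ is the last element of the shortest initial segment that spans an element of $\omega$. The *marked word* of the ordering is its word with the pivot's letter replaced by $\bullet_\mu$, where $\mu$ is the pivot's colour. For $z\in\omega$, let $K(N,z)$ be the sum of the marked words of those orderings of $N^\circ$ that span $z$.

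Let $v_1,\dots,v_m$ be words, each with one underlined letter. Their *ordered shuffle* $[v_1,\dots,v_m]$ is the sum, with multiplicity, of all interleavings in which the underlined letters of $v_1,\dots,v_m$ occur in that order. The underlines are then erased. Extend this operation multilinearly.

### Polynomials

A *$k$-staging* is a chain $\emptyset=S_0\subseteq S_1\subseteq\dots\subseteq S_k$ in which $S_k$ is a transversal. Its weight, in commuting variables, is
$$\prod_{j=1}^k\Big(\alpha_j^{\,r(S_j)-r(S_{j-1})}\,\beta_j^{\,n(S_j)-n(S_{j-1})}\prod_{u\in S_j\setminus S_{j-1}}w_{c(u),j}\Big).$$
Let $W_k(Z)$ be the total weight of the $k$-stagings of $Z$. These are coloured multimatroid versions of Wakefield's chain Tutte polynomials [Wa].

For a gadget $N$, let $\alpha_jW_{k,j}(N,z)$ be the total weight of the $k$-stagings of $N^\circ$ in which $S_j$ spans $z$ and $S_{j-1}$ does not. In such a staging $r(S_j)>r(S_{j-1})$, so $W_{k,j}(N,z)$ is a polynomial.

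### Results

**Theorem 1 (substitution rule).** Suppose that $K(N_\omega,z)$ depends only on the colour $\lambda$ of $z$ in $Z$, and call it $K_\lambda$.

**(i)** Obtain $\varphi(a_\lambda)$ from $K_\lambda$ by replacing each $\bullet_\mu$ with $\underline{a_\mu}$. Obtain $\varphi(b_\lambda)$ by replacing each $\bullet_\mu$ with $\underline{b_\mu}$. Then $\mathcal G(Z[N])$ is the image of $\mathcal G(Z)$ under the linear map
$$\ell_1\cdots\ell_m\longmapsto[\varphi(\ell_1),\dots,\varphi(\ell_m)].$$

**(ii)** For every $k$, the polynomial $w'_{\lambda j}=W_{k,j}(N_\omega,z)$ depends only on $K_\lambda$, and
$$W_k(Z[N])=W_k(Z)\big|_{w_{\lambda j}\mapsto w'_{\lambda j}}.$$

The hypothesis holds for $M\otimes_\lambda N$, with $K_\lambda=K(N,e)$ and $K_\mu=\bullet_\mu$ for $\mu\ne\lambda$. For a general product it holds after refining the colours of $Z$.

*Example.* Doubling the edges of a triangle gives $U_{2,3}\otimes U_{1,3}$. Here $\mathcal G(U_{2,3})=6\,aab$ and $K=2\,{\bullet}b$, so
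$$\mathcal G(U_{2,3}\otimes U_{1,3})=48\,[\underline ab,\underline ab,\underline bb]=576\,aabbbb+144\,ababbb.$$

*The case $k=1$.* Take $\alpha_1=1$, $\beta_1=t$, and all colours distinct. Then $W_1$ is the weighted transition polynomial. The transition polynomial of the minor of $N_\omega$ by $z\in\omega$ is $t\,w'_{z,1}+\sum_{z'\in\omega\setminus z}w'_{z',1}$. These are the equations that define the substitution in [MNT], so (ii) recovers their formula.

**Theorem 2 (the universal ring).** Choose arbitrary linear orders on $M$, $N\setminus e$ and $M\otimes_\lambda N$. Then $\sigma(I_0)\subseteq I_0$ and
$$T(M\otimes_\lambda N)\equiv\sigma(T(M))\pmod{I_0}.$$

No smaller ideal works, since for the trivial gadget the congruence says that $T$ is independent of the order.

The proof of (1) in [DHH1] uses the order-independence of $T_L$ and $T_C$, which fails modulo $I_0$. Indeed, let $N$ consist of $e$ and two elements parallel to it, coloured $+$ and $-$. The two values of $T_L$ differ by $P_{+-}-Y_{+-}$, which is not even in $J$.

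**Theorem 3 (converses).** Let $M,M'$ be coloured matroids and let $(N,e),(N',e')$ be pointed matroids.

**(i)** Suppose some circuit of $N$ contains $e$ and an element of colour $\lambda$. This is automatic when there is one colour. Then
$$\mathcal G(M\otimes_\lambda N)=\mathcal G(M'\otimes_\lambda N)\iff\mathcal G(M)=\mathcal G(M').$$

**(ii)** We have $K(N,e)=K(N',e')$ if and only if $\mathcal G(M\otimes_\lambda N)=\mathcal G(M\otimes_\lambda N')$ for all $M$. It suffices to test the matroids $U_{1,m}$, $m\ge1$, with all elements coloured $\lambda$.

There are seven-element matroids with equal Tutte polynomials and different $\mathcal G$-invariants [BK, §3]. For every $N$, their tensor products with $N$ again have equal Tutte polynomials. By (i), Theorem 1 always distinguishes these products.

Let $L_M(k)=|kP(M)\cap\mathbb Z^E|$ be the Ehrhart polynomial of a matroid $M$ on $E$. A *theta gadget* is the cycle matroid of an edge $e$ together with one or more further internally disjoint paths joining its ends.

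**Theorem 4 (minimality).** For uncoloured matroids $M,M'$, the following are equivalent.

* (a) $\mathcal G(M)=\mathcal G(M')$.
* (b) $L_{M\otimes N}=L_{M'\otimes N}$ for every pointed matroid $N$.
* (c) $L_{M\otimes N}=L_{M'\otimes N}$ for every theta gadget $N$.

Call a matroid invariant $f$, valuative or not, *tensor-stable* if $f(M)=f(M')$ implies $f(M\otimes N)=f(M'\otimes N)$ for all $N$. By Theorem 1, $\mathcal G$ is tensor-stable. By Theorem 4, every tensor-stable invariant that determines the Ehrhart polynomial determines $\mathcal G$.

**Corollary 5.** For each fixed integer $k\ge2$, computing $L_M(k)$ for the cycle matroid $M$ of a given multigraph is #P-hard under Turing reductions.

For $k=1$ the problem is counting bases, which takes polynomial time by the matrix-tree theorem.

## 3. Proof of Theorem 1

Let $S+u$ be a subtransversal of $Z[N]$, where $u\notin S$ and $u$ lies in $N_\omega^\circ$. Call $u$ *pivotal for $S$, with target $z\in\omega$*, if $S_\omega+u$ spans $z$ but $S_\omega$ does not.

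In this case $\widehat S$ misses $\omega$, by (R1) and (R2). Moreover, the closure and exchange axioms in the matroid on $S_\omega+u+z$ give
$$S_\omega\text{ does not span }u,\qquad S_\omega+z\text{ spans }u.\tag{3}$$

**Lemma 6.** If $u$ is not pivotal for $S$, then $S$ spans $u$ if and only if $S_\omega$ spans $u$ in $N_\omega$. If $u$ is pivotal with target $z$, then $S$ spans $u$ if and only if $\widehat S$ spans $z$ in $Z$. Moreover, $Z[N]$ is a multimatroid.

*Proof.* If $u$ is not pivotal, adding it leaves $\widehat S$ unchanged, so only the term $n_{N_\omega}$ in (2) can change. If $u$ is pivotal, that term is unchanged by (3), and $\widehat S$ becomes $\widehat S+z$. This proves the two criteria. It also shows that rank increments are 0 or 1. Clearly $r(\emptyset)=0$.

For (R1) it remains to show that spanning is monotone. Suppose $S$ spans $u$, and let $S'\supseteq S$ be a subtransversal missing the class of $u$.

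* If $u$ is not pivotal for $S$, then $S_\omega$ spans $u$, and hence so does $S'_\omega$.
* If $u$ is pivotal for both sets, the target $z$ is the same, and $\widehat{S'}\supseteq\widehat S$ spans $z$.
* If $u$ is pivotal only for $S$, then $S'_\omega$ spans the target $z$, and hence spans $u$ by (3).

In each case the criteria show that $S'$ spans $u$.

For (R2), suppose $S$ spans distinct elements $u,u'$ of a class of $N_\omega^\circ$ that it misses. If neither is pivotal, then $S_\omega$ spans both. Otherwise $\widehat S$ misses $\omega$ and spans a unique $z\in\omega$, and then $S_\omega+z$ spans both by the criteria and (3). Either conclusion contradicts (R2) for $N_\omega$. ∎

**Lemma 7.** The invariant $\mathcal G(Z)$ and the family $(W_k(Z))_{k\ge1}$ determine each other. So do $K(N,z)$ and the family $(W_{k,j}(N,z))_{k,j}$.

For uncoloured matroids, the first assertion is essentially in [Wa].

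*Proof.* Cutting an ordering into $k$ consecutive, possibly empty, blocks gives a $k$-staging. Each staging arises in exactly $\prod_j|S_j\setminus S_{j-1}|!$ ways. This number and the weight of the staging can be read from the word and the cuts. For a gadget, the first stage at which $z$ is spanned is the block containing the mark. Thus $W_k$ and $W_{k,j}$ are linear functions of $\mathcal G$ and $K$.

Conversely, the number $m$ of classes of $Z$ is the degree of $W_1$ in the $w$-variables. The terms of $W_m$ in which every stage has exactly one element list the words of the orderings: read $\alpha_jw_{\lambda j}$ as $a_\lambda$ and $\beta_jw_{\lambda j}$ as $b_\lambda$. In the same way, if $N^\circ$ has $d$ classes, then $\alpha_jW_{d,j}$ lists the marked words whose mark is in position $j$. ∎

*Proof of Theorem 1(i).* An ordering of $Z[N]$ restricts to an ordering of each $N^\circ_\omega$, and each restriction has one pivot. Listing the targets in the order in which the pivots occur gives an ordering $(z_1,\dots,z_m)$ of $Z$.

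Fix this ordering of $Z$. Let its word be $\ell_1\cdots\ell_m$, and let $\omega_i$ be the class of $z_i$. The orderings of $Z[N]$ that induce it correspond bijectively to the following choices:

* for each $i$, an ordering of $N_{\omega_i}^\circ$ that spans $z_i$;
* an interleaving of these orderings in which the pivots occur in the order $1,\dots,m$.

By Lemma 6, every non-pivot has the same letter as in its own gadget. The $i$th pivot keeps its colour, and it has a $b$-letter exactly when $\{z_1,\dots,z_{i-1}\}$ spans $z_i$, that is, when $\ell_i$ is a $b$-letter. These orderings therefore contribute $[\varphi(\ell_1),\dots,\varphi(\ell_m)]$. Now sum over the orderings of $Z$. ∎

*Proof of Theorem 1(ii).* The first assertion follows from Lemma 7. A staging $(S_j)$ of $Z[N]$ is the same as a family of stagings, one for each $N_\omega^\circ$. It induces the staging $(\widehat{S_j})$ of $Z$. By (2), nullities add, and
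$$r(S)=r_Z(\widehat S)+\sum_\omega r_{N_\omega}(S_\omega)-|\widehat S|.$$
Hence the weight of $(S_j)$ is the product of the following factors:

* the $\alpha,\beta$-part of the weight of $(\widehat{S_j})$;
* the weights of the gadget stagings;
* one factor $\alpha_j^{-1}$ for each $z\in\widehat{S_j}\setminus\widehat{S_{j-1}}$.

Sum over the gadget stagings with $(\widehat{S_j})$ fixed. An element $z$ entering at stage $j$ then contributes $w'_{c(z),j}$, as required. ∎

## 4. Proof of Theorem 2

We use the parametrization behind Zaslavsky's normal functions [Za]. Define $\theta:R\to\mathbb Z[A,B,\xi,\eta]$ by fixing all $A_\mu,B_\mu$ and setting
$$\theta(x_\mu)=A_\mu+\xi B_\mu,\qquad\theta(y_\mu)=B_\mu+\eta A_\mu .$$

**Lemma 8.** We have $\ker\theta=I_1$ and $I_0=I_1\cap J$.

*Proof.* In the coordinates $\tilde x_\mu=x_\mu-A_\mu$, $\tilde y_\mu=y_\mu-B_\mu$, $A_\mu$, $B_\mu$, the map $\theta$ sends monomials to monomials. Its kernel is therefore spanned by differences of monomials with the same image. Two such monomials are connected by the exchanges
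$$\tilde x_\lambda B_\mu\leftrightarrow\tilde x_\mu B_\lambda,\qquad A_\lambda\tilde y_\mu\leftrightarrow A_\mu\tilde y_\lambda .$$
The corresponding differences are the generators of $I_1$. Thus $\ker\theta=I_1$.

Clearly $I_0\subseteq I_1\cap J$. Let $f\in I_1\cap J$. By the form of the generators of $I_0$,
$$f\equiv f_1=\sum_{\lambda<\mu}g_{\lambda\mu}(Y_{\lambda\mu}-P_{\lambda\mu})\pmod{I_0}$$
for some $g_{\lambda\mu}\in\mathbb Z[A,B]$. Since $f_1\in J$, setting all $x$ and $y$ variables to zero gives $\sum g_{\lambda\mu}P_{\lambda\mu}=0$. Hence $f_1=\sum g_{\lambda\mu}Y_{\lambda\mu}$.

By the Eagon–Northcott resolution [EN], the relations among the maximal minors $P_{\lambda\mu}$ of a generic two-row matrix over $\mathbb Z$ are generated by
$$\sum_{\rm cyc}A_\kappa P_{\lambda\mu}=0,\qquad\sum_{\rm cyc}B_\kappa P_{\lambda\mu}=0.$$
Each sum runs over the cyclic permutations of three distinct colours. So $f_1$ is a combination of the expressions $\sum_{\rm cyc}A_\kappa Y_{\lambda\mu}$ and $\sum_{\rm cyc}B_\kappa Y_{\lambda\mu}$.

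The first expression is a $3\times3$ determinant with two equal rows, so it vanishes. The second is congruent modulo $I_0$ to $\sum_{\rm cyc}B_\kappa X_{\lambda\mu}$, which vanishes for the same reason. Thus $f\in I_0$. ∎

By Crapo's theorem [Cr], each subset $S$ of an ordered matroid on $E$ arises uniquely from a basis by removing some internally active elements and adding some externally active ones. The numbers removed and added are $r(E)-r(S)$ and $n(S)$. Therefore, for any order,
$$\theta T(M)=\sum_{S\subseteq E}\xi^{r(E)-r(S)}\eta^{n(S)}\prod_{u\in S}A_{c(u)}\prod_{u\notin S}B_{c(u)}.\tag{4}$$
This is $W_2(M)$ evaluated at
$$w_{\mu1}=A_\mu,\quad w_{\mu2}=B_\mu,\quad(\alpha_1,\beta_1,\alpha_2,\beta_2)=(1,\eta,\xi,1).$$
Let $A',B'$ be the corresponding values of $W_{2,1}(N,e),W_{2,2}(N,e)$. Let $\sigma'$ substitute $A',B'$ for $A_\lambda,B_\lambda$. Theorem 1(ii) gives
$$\theta T(M\otimes_\lambda N)=\sigma'\theta T(M).\tag{5}$$

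Apply (4) to $N\setminus e$ and $N/e$, and split the sums according to whether $S$ spans $e$ in $N$. If it does, contracting $e$ raises its nullity by one. Otherwise contracting $e$ lowers its corank by one. Hence
$$\theta T(N\setminus e)=A'+\xi B',\qquad\theta T(N/e)=\eta A'+B'.\tag{6}$$

Now give $e$ a new colour $0$ and put it first in the order. The definitions of $T_L$ and $T_C$ say precisely that $T(N)=y_0T_L+x_0T_C$. On the other hand, (4) gives
$$\theta T(N)=B_0\,\theta T(N\setminus e)+A_0\,\theta T(N/e).$$
Comparing coefficients of $B_0$ and $A_0$, we get
$$\theta T_L+\xi\,\theta T_C=A'+\xi B',\qquad\eta\,\theta T_L+\theta T_C=\eta A'+B'.$$
Since $1-\xi\eta\ne0$, it follows that $\theta T_L=A'$ and $\theta T_C=B'$. Together with (6), this shows $\theta\sigma=\sigma'\theta$. By (5) and Lemma 8,
$$\sigma(I_1)\subseteq I_1,\qquad T(M\otimes_\lambda N)-\sigma T(M)\in I_1.$$

The least element of a nonempty ordered matroid is active for every basis, so its Tutte polynomial lies in $J$. Since $N\setminus e$ is nonempty, $\sigma(J)\subseteq J$. For nonempty $M$, both $T(M\otimes_\lambda N)$ and $\sigma T(M)$ therefore lie in $J$. For empty $M$, both equal 1. The theorem now follows from $I_0=I_1\cap J$. ∎

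## 5. Proof of Theorem 3

In each part, one direction follows from Theorem 1. We prove the other.

**(i)** By Lemma 7 and Theorem 1(ii), it suffices to show, for each $k$, that the substitution $w_{\lambda j}\mapsto w'_{\lambda j}$ is injective on $\mathbb Q[w,\alpha,\beta]$. It fixes all other variables. By the Jacobian criterion for algebraic independence, it is enough to prove
$$\det\big(\partial w'_{\lambda i}/\partial w_{\lambda j}\big)_{i,j=1}^k\ne0.$$

Set all $\alpha_j=\beta_j=1$ and make the unitriangular changes
$$t_{\mu j}=w_{\mu1}+\dots+w_{\mu j},\qquad t'_j=w'_{\lambda1}+\dots+w'_{\lambda j}.$$
Then $t'_j$ is the total weight of the stagings in which $S_j$ spans $e$. Writing $D$ for the ground set of $N\setminus e$, we have
$$t'_j=\sum_{\substack{S\subseteq D\\ S\text{ spans }e}}\ \prod_{u\in S}t_{c(u),j}\prod_{u\in D\setminus S}\big(t_{c(u),k}-t_{c(u),j}\big).$$
Among the variables of colour $\lambda$, this involves only $t_{\lambda j}$ and $t_{\lambda k}$. So the Jacobian matrix is triangular.

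Evaluate it at $t_{\mu k}=1$ and $t_{\mu j}=\frac12$, for all $\mu$ and all $j<k$. Since $t'_k=\prod_{u\in D}t_{c(u),k}$, the last diagonal entry is the number of elements of $D$ of colour $\lambda$, which is positive.

Every other diagonal entry is $2^{1-|D|}$ times the number of pairs $(u,S)$ such that $c(u)=\lambda$, the set $S+u\subseteq D$ spans $e$, and $S$ does not. Such a pair exists: take a circuit $C$ containing $e$ and an element $u$ of colour $\lambda$, and put $S=C\setminus\{e,u\}$. The determinant is therefore nonzero.

**(ii)** Fix $k$. Put $q_j=\alpha_j/\beta_j$ and $s_j=\sum_{i\ge j}\beta_iw_{\lambda i}$, with $q_0=0$ and $s_{k+1}=0$. Sorting the stagings of $U_{1,m}$ by their first nonempty stage gives
$$W_k(U_{1,m})=\sum_{j=1}^kq_j(s_j^m-s_{j+1}^m)=\sum_{j=1}^k(q_j-q_{j-1})s_j^m.$$
By Theorem 1(ii),
$$W_k(U_{1,m}\otimes_\lambda N)=\sum_{j=1}^k(q_j-q_{j-1})\,s_j(N)^m,\qquad s_j(N)=\sum_{i\ge j}\beta_iW_{k,i}(N,e).\tag{7}$$

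Each $W_{k,i}(N,e)$ has nonnegative coefficients. It is nonzero, since all elements can be placed in stage $i$. Hence $s_1(N),\dots,s_k(N)$ are distinct nonzero elements of the field $\mathbb Q(w,\alpha,\beta)$. The same holds for $N'$.

For distinct nonzero elements $s$ of a field, the sequences $(s^m)_{m\ge1}$ are linearly independent. The coefficients $q_j-q_{j-1}$ in (7) are nonzero and pairwise distinct. So if (7) agrees for $N$ and $N'$ for all $m$, then $s_j(N)=s_j(N')$ for every $j$. Taking differences gives $W_{k,j}(N,e)=W_{k,j}(N',e')$ for all $k,j$. Lemma 7 completes the proof. ∎

## 6. Proofs of Theorem 4 and Corollary 5

### Lattice points in theta products

Fix $k\ge1$ and work in $\mathbb Q[t]/(t^{k+1})$. Put
$$V_s=\sum_{j=0}^k\binom{k-j+s-1}{k-j}t^j .$$
For a theta gadget $\Theta$ with path lengths $s_1,\dots,s_p$, put $V_\Theta=V_{s_1}\cdots V_{s_p}$.

**Lemma 9.** If $\widetilde M$ is obtained from $M$ by using a theta gadget $\Theta_f$ at each element $f$, then
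$$L_{\widetilde M}(k)=\sum_{y\in kP(M)\cap\mathbb Z^E}\ \prod_{f\in E}[t^{y_f}]V_{\Theta_f}.\tag{8}$$

*Proof.* Recall that
$$P(M)=\{y\ge0:\ y(S)\le r(S)\text{ for all }S,\ y(E)=r(E)\}.$$
Replacing $f$ by parallel copies therefore acts on $kP(M)$ by splitting $y_f$ into arbitrary nonnegative parts.

Since $P(M^*)=\mathbf 1-P(M)$, replacing $f$ by $s$ elements in series splits $k-y_f$ into $s$ nonnegative parts. The number of integral splittings is $[t^{y_f}]V_s$.

A theta replacement is a parallel replacement followed by series replacements. This gives (8). ∎

The next lemma lets us simulate arbitrary weights in (8) with theta gadgets. Put $\overline V_s=V_s/V_s(0)$.

**Lemma 10.** There are positive integers $s_1,\dots,s_k$ such that
$$\Psi(p)=\exp\Big(\sum_{i=1}^kp_i\log\overline V_{s_i}\Big)$$
is a bijection from $\mathbb Q^k$ onto the elements of $\mathbb Q[t]/(t^{k+1})$ with constant term 1. The coefficients of $\Psi(p)$ are polynomials in $p$ of degree at most $k$.

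*Proof.* For $1\le j\le k$,
$$[t^j]\overline V_s=\prod_{i=1}^j\frac{k-i+1}{s+k-i}.$$
This rational function of $s$ has a pole at $s=j-k$, where all the earlier coefficients are regular.

Let $h_j(s)=[t^j]\log\overline V_s$. It equals $[t^j]\overline V_s$ plus a polynomial in the earlier coefficients. So $h_j$ has a pole at $j-k$, while $h_1,\dots,h_{j-1}$ do not. Thus $h_1,\dots,h_k$ are linearly independent as rational functions, and hence as functions on the positive integers.

Choose $s_1,\dots,s_k$ so that the matrix $(h_j(s_i))$ is invertible. Since $\exp$ and $\log$ are mutually inverse, $\Psi$ is a bijection. The degree bound follows from $t^{k+1}=0$. ∎

For $p\in\mathbb Z_{>0}^k$, let $\Theta(p)$ have $p_i$ paths of length $s_i$ for each $i$. Then
$$V_{\Theta(p)}=\gamma(p)\Psi(p),\qquad\gamma(p)=\prod_iV_{s_i}(0)^{p_i}>0.\tag{9}$$

### Proof of Theorem 4

The Ehrhart polynomial is valuative. So (a) implies (b) by Theorem 1 and [DF, Theorem 1.1]. Clearly (b) implies (c).

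Assume (c). Let $M$ have $m$ elements and rank $r$. Apply (8) with $k=1$ and the gadget with $p$ paths of length two. The product has $L_M(1)\,2^{pm}(p/2)^r$ bases. As $p\to\infty$, these numbers determine $m$ and $r$. We may therefore assume that $M$ and $M'$ have the same rank and the same ground set $E$.

For each $k$, define the homogeneous polynomial of degree $m$
$$F_{M,k}(v_0,\dots,v_k)=\sum_{y\in kP(M)\cap\mathbb Z^E}\ \prod_{f\in E}v_{y_f}.$$
Identify a truncated power series with its coefficient vector. By (c), (8) and (9),
$$F_{M,k}(\Psi(p))=F_{M',k}(\Psi(p))$$
for all $p\in\mathbb Z_{>0}^k$. Both sides are polynomials in $p$, so equality holds on $\mathbb Q^k$. By Lemma 10, $F_{M,k}$ and $F_{M',k}$ agree whenever $v_0=1$. By homogeneity they are equal.

Let $y\in\{0,\dots,k\}^E$ have $m_j$ coordinates equal to $j$. The number of permutations $g$ of $E$ with $y\in kP(gM)$ is $\prod_jm_j!$ times the coefficient of $\prod_jv_j^{m_j}$ in $F_{M,k}$. Since $k$ is arbitrary,
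$$\sum_g\mathbf 1_{P(gM)}=\sum_g\mathbf 1_{P(gM')}$$
at every rational point.

Both sides are constant on the relatively open faces of a finite rational hyperplane arrangement, and each such face contains a rational point. So the identity holds everywhere. Since $\mathcal G$ is valuative and invariant under isomorphism, $m!\,\mathcal G(M)=m!\,\mathcal G(M')$. This proves (a). ∎

### Proof of Corollary 5

We use the interpolation method of [JVW]. Let $H=(V,D)$ be a connected multigraph that is not a tree. The bases of its bicircular matroid are the sets $F\subseteq D$ satisfying
$$|F|=|V|,\qquad|F[X]|\le|X|\quad\text{for all }X\subseteq V,\tag{10}$$
where $F[X]$ is the set of edges of $F$ with all ends in $X$. Counting bases of bicircular matroids is #P-hard [GN]. Our assumptions on $H$ lose nothing, because the count is multiplicative over components and equals 1 for a tree.

Form $H^+$ by adding a vertex $o$ and a *spoke* $ov$ for each $v\in V$. Also replace each loop at $v$ by an edge $ov$, still regarded as a member of $D$. The $k$th dilate of the spanning tree polytope of $H^+$ consists of the vectors $y\ge0$ with total $k|V|$ whose sum inside each nonempty vertex set $X$ is at most $k(|X|-1)$.

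Let $y$ equal $k-1$ on the spokes, and let it be the indicator vector of a set $F$ on $D$. The condition on the total and the inequalities for sets containing $o$ are then exactly (10). The other inequalities follow from these, because $H^+$ has no loops and $|X|\le k(|X|-1)$ for $|X|\ge2$. So it suffices to count the lattice points of this form.

Use $\Theta(p)$ at every spoke and $\Theta(p')$ at every edge of $D$. By (8) and (9), the value $L(k)$ for the resulting graph, divided by $\gamma(p)^{|V|}\gamma(p')^{|D|}$, is
$$Q(p,p')=\sum_y\ \prod_{f\text{ a spoke}}[t^{y_f}]\Psi(p)\ \prod_{f\in D}[t^{y_f}]\Psi(p').$$
Here $y$ runs over the lattice points of the dilated polytope of $H^+$. This is a polynomial in $2k$ variables of degree at most $k(|V|+|D|)$. Since $k$ is fixed, we can interpolate it using polynomially many oracle calls on graphs of polynomial size.

By Lemma 10, we can then evaluate $Q$ at the points where
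$$\Psi(p)=1+\rho\,t^{k-1},\qquad\Psi(p')=1+t,$$
for $\rho=0,1,\dots,|V|$. These are values of a polynomial in $\rho$ of degree at most $|V|$. Its coefficient of $\rho^{|V|}$ is the number of sets satisfying (10). ∎
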